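\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric function spaces in operator ideals]{A short proof of the non-embedding of symmetric function spaces into operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B03, 46E30, 47B10}

\begin{abstract}
Let $F$ be a separable symmetric sequence space which does not contain $c_0$ and has an upper $p$-estimate for some $p>2$. We show by an elementary argument that $L_2(0,1)$ is the only symmetric function space on $(0,1)$ isomorphic to a subspace of the operator ideal $C_F$. This contains both non-embedding criteria of Astashkin, Huang and Sukochev, with fewer hypotheses. The same argument covers the Lorentz ideals $C_{p,q}$ for all $q\ne2$.
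\end{abstract}

\maketitle

\section{Introduction}

Write $X\hookrightarrow Y$ when the Banach space $Y$ contains an isomorphic copy of $X$. A classical theorem of Arazy and Lindenstrauss \cite[Theorem~6]{AL} on the Schatten classes says that
$$L_p(0,1)\not\hookrightarrow C_p,\qquad 2<p<\infty .$$
Replacing $C_p$ by the ideal $C_F$ of a symmetric sequence space $F$, one is led to ask:
\begin{center}
\emph{which symmetric spaces $E=E(0,1)$ can be found inside $C_F$?}
\end{center}

The principal results of Astashkin, Huang and Sukochev \cite[Propositions~4.1 and~4.2]{AHS} concern separable $E$ and $F$, where $F$ is $q$-concave and has an upper $p$-estimate, $2<p\le q<\infty$. Let $\phi_E(t)=\|\chi_{(0,t)}\|_E$, and for $t\ge1$ let $\mathcal M(t)=\sup_{0<s\le1/t}\phi_E(st)/\phi_E(s)$. They proved that $E\not\hookrightarrow C_F$ in each of two cases:
\begin{itemize}
\item[(A)] $\lim_{t\to\infty}\ln\mathcal M(t)/\ln t<1/2$ and $\inf_n n^{1/q}\phi_E(1/n)>0$;
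\item[(B)] $\mathcal M(t)=o(t^{1/2})$ as $t\to\infty$, $F$ is distributionally concave, and the dilation operators satisfy $\|\sigma_{1/n}\|_{F\to F}=O(\phi_E(1/n))$.
\end{itemize}
Their proof follows the scheme of \cite{AL}. It uses the triangular projection, the reproducibility of the Haar basis, the type $2$ of $C_F$ and lower estimates for operators which are disjoint on one side. An induction then finds arbitrarily many large pieces in the image of a single Rademacher function.

Two later papers deal with Lorentz spaces. Huang, Sukochev and Zanin \cite{HSZ} showed that $L_{p,q}(0,1)\hookrightarrow C_{p,q}$ only if $p=q=2$. They rely on an embedding of a symmetric space on the semi-axis into $L_{p,q}(0,1)$ which goes back to \cite[Section~8]{JMST}, and on \cite{AL} when $p=q$. Gao and Huang \cite{GH} proved that $L_q(0,1)\not\hookrightarrow C_{p,q}$ for $q\ne2$. They avoid the triangular projection, but keep the Haar system, the one-sided estimates and the induction, and add the matrix Bernstein inequality.

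The proof given here needs none of these tools. From an embedding $T:E\to C_F$ we obtain a positive linear map $S$ with values in $B(\cH)$ such that
$$\norm{f}_E\le4\,\big\|S(f^2)^{1/2}\big\|_{C_F}$$
for all dyadic step functions $f$. Now replace $f(t)$ by $f(2^kt\bmod1)$ and let $k\to\infty$. The left-hand side does not change, while the right-hand side tends to a fixed multiple of $\norm{f}_{L_2}$. This quickly gives $E=L_2(0,1)$. Besides textbook properties of $E$, $F$ and $C_F$, only the scalar Khintchine inequality is used.

Several ingredients have predecessors. Lemma~\ref{split} is a form of Arazy's splitting of a sequence into row, column and diagonal parts (\cite[Theorem~2.4]{Ar}, see also \cite{HSY}); we prove what we need directly. The fact that rows and columns must carry a Hilbertian sequence is behind \cite[Lemma~4]{AL} and \cite[Proposition~2.9]{AHS}; compare also \cite[Section~4]{HSZ}. Passing from an embedding to a positive map on squares of functions is a Banach lattice technique, see \cite{JMST} and especially the cone-embeddings of Hern\'andez and Kalton \cite{HK}. The closest argument is that of \cite{GH}, where signs are also chosen successively and sets of a fixed measure are used to compare the $L_q$- and $L_2$-norms. The gain here comes from the positivity of $S$: one compact operator, $S(1)$, controls all bounded $f$ at once. This makes the induction unnecessary, and a weak limit takes the place of the random selection in \cite{GH}.

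Section~\ref{pr} contains the notation and two lemmas. In Section~\ref{main} we prove the main theorem and deduce (A) and (B). Section~\ref{app} treats Orlicz and Lorentz spaces and recovers every case of the concluding theorem of \cite{AHS}. In particular, the spaces $L_{2,q}$ no longer require a separate argument.

\section{Preliminaries and auxiliary results}\label{pr}

Our terminology is that of \cite{LT1,LT2} for symmetric Banach spaces and of \cite{GK} for operator ideals. Functions and coefficients are real, and $\alpha=(\alpha_k)$ always denotes a finitely supported sequence. The separable infinite-dimensional Hilbert space $\cH$ may be real or complex, since only real linearity of embeddings will be used.

\subsection{Symmetric function and sequence spaces}\label{spaces}

Let $\cD$ be the linear span of the indicators of dyadic intervals, and let $E$ be a separable symmetric space on $(0,1)$. Then $\cD$ is dense in $E$, conditional expectations are contractions on $E$, and every bounded functional on $E$ is given by an integrable function \cite[Sections~1.b and~2.a]{LT2}. By the last property, a uniformly bounded sequence $(g_n)$ is weakly null in $E$ as soon as $\int_Ig_n\to0$ for each dyadic interval $I$.

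A \emph{sign} is a $\{-1,1\}$-valued function in $\cD$ with mean zero. The Rademacher function $r_k$ is the sign equal to $1$ on the left half and to $-1$ on the right half of every dyadic interval of length $2^{-k}$. For independent signs $s_k$ and $1\le r<\infty$, the Khintchine inequality reads
\begin{equation}\label{khin}
\tfrac12\norm{\alpha}_{\ell_2}\le\Big\|\sum_k\alpha_ks_k\Big\|_{L_1}\le\Big\|\sum_k\alpha_ks_k\Big\|_{L_r}\le B_r\norm{\alpha}_{\ell_2}.
\end{equation}

A symmetric sequence space $F$ has an \emph{upper $p$-estimate} if there is a constant $K$ such that $\|\sum_kz_k\|_F\le K(\sum_k\|z_k\|_F^p)^{1/p}$ for all finite families of disjointly supported $z_k\in F$. The reverse inequality, with exponent $q$, defines a \emph{lower $q$-estimate}; it follows from $q$-concavity. If $F$ is separable, the unit vectors form an unconditional basis of $F$. This basis is boundedly complete if and only if $c_0\not\hookrightarrow F$ \cite[Theorem~1.c.10]{LT1}.

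\subsection{Operator ideals}

For the rest of this section, $F$ is a separable symmetric sequence space whose unit vectors have norm one, and $c_0\not\hookrightarrow F$. The ideal $C_F$ consists of the compact operators $x$ on $\cH$ whose sequence $\mu(x)$ of singular values lies in $F$. We write $\norm{x}=\norm{\mu(x)}_F$ for its norm and $\norm{x}_\infty$ for the operator norm. Thus $\norm{x}_\infty\le\norm{x}=\norm{x^*}$ and $\norm{uxv}\le\norm{u}_\infty\norm{x}\norm{v}_\infty$. Moreover,
\begin{equation}\label{mono}
x^*x\le y^*y\quad\Longrightarrow\quad\norm{x}\le\norm{y}.
\end{equation}

Given any orthonormal basis of $\cH$, let $P_m$ be the orthogonal projection onto the span of its first $m$ vectors. Finite rank operators are dense in $C_F$. Hence $C_F$ is separable, and both $xP_m$ and $P_mxP_m$ converge to $x$ in $C_F$ for every $x\in C_F$.

For an arbitrary $x\in B(\cH)$, the min-max formula gives $\mu(xP_m)\to\mu(x)$ coordinatewise. Since the basis of $F$ is boundedly complete, it follows that
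\begin{equation}\label{fatou}
\sup_m\norm{xP_m}<\infty\quad\Longrightarrow\quad x\in C_F .
\end{equation}
We abbreviate ``weak operator topology'' to WOT. The eigenvalues of an $m\times m$ matrix depend continuously on its entries, so for each fixed $m$
\begin{equation}\label{corner}
x_n^*x_n\to x^*x\ \text{ in WOT}\quad\Longrightarrow\quad\norm{x_nP_m}\to\norm{xP_m}.
\end{equation}

To handle rows and columns together, we use the real-bilinear form
$$Q(x,y)=x^*y+yx^*,\qquad Q(x)=Q(x,x)\ge0 .$$
Note that $Q(y,x)=Q(x,y)^*$. If $V_1,V_2$ are isometries of $\cH$ with orthogonal ranges, then $Q(x)^{1/2}=|V_1x+V_2x^*|$, and therefore $\|Q(x)^{1/2}\|\le2\norm{x}$.

\subsection{Weakly null sequences in $C_F$}

Call a sequence $(d_k)\subset C_F$ \emph{block diagonal} if $d_k=\Delta_kd_k\Delta_k$ for some mutually orthogonal finite rank projections $\Delta_k$. The singular values of $\sum_k\alpha_kd_k$ are then those of the summands put together. Hence $(d_k)$ is isometrically equivalent to a disjointly supported sequence in $F$.

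\begin{lemma}\label{split}
Let $(x_n)$ be weakly null in $C_F$, and let $Q(x_n)\to a^2$ in WOT, where $0\le a\in B(\cH)$. Then $a\in C_F$. Moreover, for each $\varepsilon>0$ there are a subsequence $(x_{n_k})$ and a bounded block diagonal sequence $(d_k)$ such that for all $\alpha$
$$\Big\|\sum_k\alpha_k(x_{n_k}-d_k)\Big\|\le(2\norm{a}+4\varepsilon)\norm{\alpha}_{\ell_2}.$$
\end{lemma}

\begin{proof}
By \eqref{corner}, $\norm{aP_m}=\lim_n\|Q(x_n)^{1/2}P_m\|\le2\sup_n\norm{x_n}$, so $a\in C_F$ by \eqref{fatou}. In particular $a$ is compact, and we may take the $P_m$ with respect to a basis of eigenvectors of $a$. In this basis put $b=a+\varepsilon\operatorname{diag}(2^{-1},2^{-2},\dots)$. Then $\norm{b}\le\norm{a}+\varepsilon$, and $b^2-a^2$ is positive definite on the finite-dimensional space $P_m\cH$. Thus, for fixed $m$ and all large $n$,
$$P_mQ(x_n)P_m\le P_mb^2P_m\le b^2 .$$
Also $\norm{P_mx_nP_m}\to0$ as $n\to\infty$. Starting from $R_0=0$, we can therefore choose alternately $y_k=x_{n_k}$ and $R_k=P_{m_k}$, with $n_k$ and $m_k$ increasing, so that
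\begin{gather*}
R_{k-1}Q(y_k)R_{k-1}\le b^2,\\
\norm{R_{k-1}y_kR_{k-1}}\le2^{-k}\varepsilon,\qquad\norm{y_k-R_ky_kR_k}\le2^{-k}\varepsilon .
\end{gather*}
Set $\Delta_k=R_k-R_{k-1}$ and
$$d_k=\Delta_ky_k\Delta_k,\qquad u_k=\Delta_ky_kR_{k-1},\qquad v_k=\Delta_ky_k^*R_{k-1}.$$
Then $\norm{y_k-d_k-u_k-v_k^*}\le2^{1-k}\varepsilon$. Let $\norm{\alpha}_{\ell_2}=1$. The $u_k$ have orthogonal ranges, so
$$\Big|\sum_k\alpha_ku_k\Big|^2=\sum_k\alpha_k^2u_k^*u_k\le\sum_k\alpha_k^2R_{k-1}Q(y_k)R_{k-1}\le b^2,$$
and the same holds for the $v_k$. By \eqref{mono}, we get $\|\sum_k\alpha_k(y_k-d_k)\|\le2\norm{b}+2\varepsilon$.
\end{proof}

\subsection{A positive map associated with an operator}

For suitable signs $s_n$, the limit of $Q(T(fs_n))$ depends linearly on $f^2$.

\begin{lemma}\label{positive}
Let $E$ be a separable symmetric space on $(0,1)$, and let $T:E\to C_F$ be a bounded linear map. There are signs $s_n$ and a bounded linear map $S:E\to B(\cH)$ such that for every $f\in\cD$:
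\begin{itemize}
\item[(a)] $fs_n\to0$ weakly in $E$, and $f,s_n,s_{n+1},\dots$ are independent for large $n$;
\item[(b)] $Q(T(fs_n))\to S(f^2)$ in WOT.
\end{itemize}
In particular, $S(g)\ge0$ whenever $0\le g\in\cD$.
\end{lemma}

\begin{proof}
List the dyadic intervals as $I_1,I_2,\dots$, those of length $2^{-n}$ having indices in $J_n=\{2^n,\dots,2^{n+1}-1\}$. For each $j$, the sequence $(r_k\chi_{I_j})_k$ is weakly null in $E$. Hence we can choose $1\le k_1<k_2<\cdots$ successively so that the operators $w_j=T(r_{k_j}\chi_{I_j})$ satisfy
\begin{equation}\label{orth}
\norm{P_jQ(w_i,w_j)P_j}_\infty\le2^{-j},\qquad i<j .
\end{equation}
Put $s_n=\sum_{j\in J_n}r_{k_j}\chi_{I_j}$. On each dyadic interval of length $2^{-l}$, where $l=k_{2^n}$, the function $s_n$ has mean zero, whereas $s_0,\dots,s_{n-1}$ are constant there. If $n$ is large, $f$ is constant there as well. This proves (a).

For large $n$, the function $f$ takes a constant value $c_j$ on each $I_j$, $j\in J_n$. Then
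$$Q(T(fs_n))-Q(Ts_n,T(f^2s_n))=\sum_{i,j\in J_n}(c_ic_j-c_j^2)\,Q(w_i,w_j).$$
The terms with $i=j$ vanish. So, by \eqref{orth}, the compression of this operator by $P_{2^n}$ has operator norm at most $2\norm{f}_{L_\infty}^2\,4^n\,2^{-2^n}$. The left-hand side is uniformly bounded, and hence it tends to $0$ in WOT.

Finally, the linear maps $g\mapsto Q(Ts_n,T(gs_n))$ from $E$ to $B(\cH)$ have norms at most $2\norm{T}^2$. Since $E$ and $\cH$ are separable, a subsequence of these maps converges in WOT at every $g\in E$. We pass to this subsequence and call the limit $S$.
\end{proof}

\section{Symmetric function spaces contained in $C_F$}\label{main}

Below, $E=L_2(0,1)$ means equality as sets, with equivalent norms.

\begin{theorem}\label{thm}
Let $E$ be a symmetric function space on $(0,1)$, and let $F$ be a separable symmetric sequence space with $c_0\not\hookrightarrow F$. Assume one of the following:
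\begin{itemize}
\item[(i)] $F$ has an upper $p$-estimate for some $p>2$;
\item[(ii)] $\ell_2\not\hookrightarrow F$, and $L_r(0,1)\subset E$ for some $r<\infty$.
\end{itemize}
If $E\hookrightarrow C_F$, then $E=L_2(0,1)$.
\end{theorem}

\begin{cor}\label{cor}
Let a separable symmetric sequence space $F$ have an upper $p$-estimate for some $p>2$ and be $q$-concave for some $q<\infty$. Then $E\not\hookrightarrow C_F$ for every symmetric function space $E\ne L_2(0,1)$ on $(0,1)$. In particular, this holds in the cases {\rm(A)} and {\rm(B)}.
\end{cor}

Indeed, a lower $q$-estimate makes the unit vector basis of $F$ boundedly complete, so $c_0\not\hookrightarrow F$ and case (i) applies. If $E=L_2(0,1)$, then $\mathcal M(t)\asymp t^{1/2}$, which is excluded both in (A) and in (B).

\begin{rem}
The condition $c_0\not\hookrightarrow F$ alone is not enough. For $1<p<\infty$, the space $L_p(0,1)$ embeds into a reflexive space with a symmetric basis \cite[Section~3.b]{LT1}, and hence into the corresponding ideal.
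\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $T:E\to C_F$ be bounded, with $\norm{Tf}\ge\norm{f}_E$ for all $f\in E$. Then $E$ is separable, because $C_F$ is. Take $(s_n)$ and $S$ from Lemma~\ref{positive}, and set
$$a(f)=S(f^2)^{1/2}\quad(f\in\cD),\qquad a=a(1).$$
These operators belong to $C_F$, by Lemma~\ref{split} applied to $x_n=T(fs_n)$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{key}
\norm{f}_E\le4\norm{a(f)},\qquad f\in\cD .
\end{equation}
Fix $f$ and $\varepsilon>0$. After discarding finitely many signs, we may assume that $f$ and the $s_n$ are independent. Let $(n_k)$ and $(d_k)$ be given by Lemma~\ref{split} for $x_n=T(fs_n)$. For $\norm{\alpha}_{\ell_2}=1$ and $g=\sum_k\alpha_ks_{n_k}$ we have
\begin{equation}\label{near}
\Big\|T(fg)-\sum_k\alpha_kd_k\Big\|\le2\norm{a(f)}+4\varepsilon .
\end{equation}
The conditional expectation of $|fg|$ given $f$ is $\norm{g}_{L_1}|f|$. Hence, by \eqref{khin},
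$$\norm{T(fg)}\ge\norm{fg}_E\ge\norm{g}_{L_1}\norm{f}_E\ge\tfrac12\norm{f}_E .$$
As $\varepsilon$ is arbitrary, \eqref{key} will follow from \eqref{near} once we know that
\begin{equation}\label{inf}
\inf\Big\{\Big\|\sum_k\alpha_kd_k\Big\|:\ \norm{\alpha}_{\ell_2}=1\Big\}=0 .
\end{equation}
Recall that $(d_k)$ is isometrically equivalent to a bounded disjoint sequence in $F$. In case (i), this gives $\|N^{-1/2}\sum_{k=1}^Nd_k\|=O(N^{1/p-1/2})$, and \eqref{inf} holds. In case (ii), $\norm{fg}_E$ is bounded independently of $\alpha$ by \eqref{khin}. By \eqref{near}, so is $\|\sum_k\alpha_kd_k\|$. If the infimum were positive, $(d_k)$ would then be equivalent to the unit vector basis of $\ell_2$, contrary to $\ell_2\not\hookrightarrow F$.

\smallskip
\emph{Step 2.} Let $f\in\cD$ and $f_k(t)=f(2^kt\bmod1)$. The functions $f_k$ lie in $\cD$ and have the same distribution as $f$. The average of $f_k^2$ over any dyadic interval of length at least $2^{-k}$ is $\norm{f}_{L_2}^2$. Hence $f_k^2$ tends weakly in $E$ to the constant $\norm{f}_{L_2}^2$ (Fej\'er's lemma). Since $S$ is bounded, and positive on $\cD$, we get
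\begin{equation}\label{limit}
a(f_k)^2\to\norm{f}_{L_2}^2\,a^2\ \text{ in WOT},\qquad a(f_k)^2\le\norm{f}_{L_\infty}^2\,a^2 .
\end{equation}
Apply \eqref{key} to $f_k$, and then use the inequality in \eqref{limit} together with \eqref{mono}. For all $k$ and $m$ we obtain
$$\tfrac14\norm{f}_E\le\norm{a(f_k)}\le\norm{a(f_k)P_m}+\norm{f}_{L_\infty}\norm{a(1-P_m)} .$$
As $k\to\infty$, the first term on the right tends to $\norm{f}_{L_2}\norm{aP_m}$, by \eqref{limit} and \eqref{corner}. Letting then $m\to\infty$ and using $a\in C_F$, we arrive at
$$\norm{f}_E\le4\norm{a}\,\norm{f}_{L_2}.$$
In particular, $a\ne0$.

For the opposite estimate, Lemma~\ref{positive}(b) gives $\|a(f_k)^2\|_\infty\le2\norm{T}^2\norm{f}_E^2$. This bound passes to the limit in \eqref{limit}, so that
$$\norm{a}_\infty\norm{f}_{L_2}\le\sqrt2\,\norm{T}\,\norm{f}_E .$$
Thus the norms of $E$ and $L_2(0,1)$ are equivalent on $\cD$, which is dense in both spaces. Therefore $E=L_2(0,1)$.
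\end{proof}

\section{Applications}\label{app}

We begin with Orlicz spaces. Suppose that an Orlicz function $N$ is equivalent on $[0,1]$ to a $p$-convex and $q$-concave one, where $2<p\le q<\infty$. Then the space $\ell_N$ is separable, $p$-convex and $q$-concave. By Corollary~\ref{cor},
$$L_M(0,1)\not\hookrightarrow C_{\ell_N}\quad\text{whenever}\quad L_M(0,1)\ne L_2(0,1).$$
This contains \cite[Theorem~5.2 and Corollary~5.3]{AHS}, and no inequality linking $M$ with $N$ is required.

Now let $1<p<\infty$ and $1\le q<\infty$. The Lorentz spaces $L_{p,q}(0,1)$ and $\ell_{p,q}$ are separable symmetric spaces, after the usual renorming when $q>p$, and we write $C_{p,q}=C_{\ell_{p,q}}$. Every infinite-dimensional closed subspace of $\ell_{p,q}$ contains a copy of $\ell_q$ (see \cite[Theorem~5]{Dil} and \cite{CD}). Consequently,
\begin{equation}\label{sat}
c_0\not\hookrightarrow\ell_{p,q},\qquad\ell_r\not\hookrightarrow\ell_{p,q}\quad(r\ne q).
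\end{equation}
The next statement, which is known from \cite{HSZ,GH}, includes Theorems~5.1, 6.1 and~6.2 of \cite{AHS}.

\begin{theorem}\label{lor}
Let $1<p_1,p_2<\infty$, $1\le q_1,q_2<\infty$ and $(p_1,q_1)\ne(2,2)$. If $q_2\ne2$ or $p_1<2$, then
$$L_{p_1,q_1}(0,1)\not\hookrightarrow C_{p_2,q_2}.$$
\end{theorem}

\begin{proof}
The space $L_{p_1,q_1}(0,1)$ differs from $L_2(0,1)$ and contains $L_r(0,1)$ for $r>p_1$. If $q_2\ne2$, the assertion therefore follows from \eqref{sat} and Theorem~\ref{thm}(ii).

Let $q_2=2$, and choose $r$ with $p_1<r<2$. As in \cite[Section~3]{AHS}, we use that independent symmetric $r$-stable random variables span a copy of $\ell_r$ in $L_{p_1,q_1}(0,1)$ \cite[Theorem~2.f.4]{LT2}. An embedding would thus give a weakly null sequence $(x_n)$ in $C_{p_2,2}$ equivalent to the unit vector basis of $\ell_r$. Pass to a subsequence along which $Q(x_n)$ converges in WOT. Lemma~\ref{split} yields a block diagonal sequence $(d_k)$ and a constant $K$ with
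$$\Big\|\sum_k\alpha_k(x_{n_k}-d_k)\Big\|\le K\norm{\alpha}_{\ell_2}.$$
Split the indices into consecutive blocks of length $l$. If $\alpha$ is constant on each block, then $\norm{\alpha}_{\ell_2}\le l^{1/2-1/r}\norm{\alpha}_{\ell_r}$. So, for large $l$, the sums of the $d_k$ over these blocks are equivalent to the unit vector basis of $\ell_r$. Hence $\ell_r\hookrightarrow\ell_{p_2,2}$, contrary to \eqref{sat}.
\end{proof}

Theorem~\ref{lor} also covers all the pairs $(p,q)$ left open in \cite[Question~6.3]{AHS}, except those with $p>2$ and $q=2$, for which we refer to \cite{HSZ}.

The inclusion $L_r(0,1)\subset E$ entered our proof only through the upper Khintchine estimate in Step~1. This suggests the following.

\begin{quest}
Is the assumption $L_r(0,1)\subset E$ superfluous in Theorem~\ref{thm}{\rm(ii)}?
\end{quest}

\end{document}
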